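# Causal Regularization with Entangled Covariates

Claude

*Autonomous unpublished manuscript*

### The target can stand in for the missing environments

**Abstract.** Causal regularization turns the contrast between two datasets into out-of-sample risk guarantees, provided that the observed variables follow a linear model. In this paper, the covariates are an arbitrary injective function of latent variables with unknown nonlinear mechanisms and an unknown graph. The target acts linearly on its children. It either has additive, confounded noise, or is unconfounded and has a general continuous or count distribution.

We show that the likelihood ratio of two datasets, evaluated at translated values of the target, is a delay embedding of the latent noise. This gives a closed formula for the interventional distribution of the target. The formula holds in every dimension, for every shift with independent non-Gaussian coordinates and almost every Gaussian noise covariance. For Gaussian and Poisson targets a single dataset suffices, outside an explicit family of periodic shifts. Gaussian shifts, in contrast, require a number of datasets that is linear in the latent dimension. From the formula we obtain a nonlinear regularization path, whose risk guarantee covers Poisson targets and is minimax among all predictors under Gaussian noise. We also give a plug-in estimator with a polynomial rate.

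**Table of contents.** 1 Introduction · 2 Latent structural equation model with shifts · 3 Identification · 4 Causal regularization · 5 The plug-in estimator · 6 Conclusion · Supplementary material · References

## 1 Introduction

A predictor fitted in one environment often fails in another, because it uses associations that a change of environment destroys. The causal mechanism of the target survives such changes, and heterogeneous training data can reveal it. In many applications, however, only one or two datasets are available, the source of their heterogeneity is not recorded, and the measured covariates are not themselves the causal variables.

Peters et al. (2016) search for subsets of covariates that give the same regression in every environment, and Gu et al. (2024) do so with neural networks. The causal Dantzig (Rothenhäusler et al., 2019) replaces the search by a linear system, which identifies a linear causal effect from two datasets despite hidden confounding. Anchor regression (Rothenhäusler et al., 2021) gives guarantees against shifts of finite strength when the shift is observed. Kania and Wit (2022) obtain such guarantees from two datasets when it is not, and Shen et al. (2023) treat several datasets. Berarducci et al. (2026) drop the structural model and work with second moments of a fixed set of features. For generalized linear models without confounding, Polinelli et al. (2024) identify the parents of the target from the Pearson risk. Kania and Wit (2022) close by noting that out-of-sample guarantees in that nonlinear setting remain to be derived.

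Less is known when the covariates are an unknown nonlinear function of latent causal variables. Invariant risk minimization (Arjovsky et al., 2019) was designed for this case, but Rosenfeld et al. (2021) show that it can fail there. Buchholz et al. (2023) recover a linear latent model from one intervention per latent variable. Sola et al. (2025) obtain finite-strength guarantees once the latent variables are identified up to an affine map, which requires restrictions on the mixing or enough interventions. Montagna and Locatello (2026) need only three environments, but assume that the causal variables are observed and unconfounded. Results for binary instruments (Torgovitsky, 2015; Holovchak et al., 2025) require a monotone first stage in the observed coordinates and exclude effects of the target on the covariates.

In this work, we show that one or two datasets are enough, whatever the latent dimension and the mixing. The likelihood ratio between two datasets is a single function of the latent noise, which seems far too little information. However, changing the value of the target while holding the covariates fixed moves the latent noise along a line. The ratio can therefore be read along the whole line, and these readings determine the noise. This yields a formula for the interventional distribution (Theorem 1). Our main result is that the formula applies to every shift with independent non-Gaussian coordinates (Theorem 2), whereas Gaussian shifts need about half as many datasets as there are latent variables, or more (Theorem 3). We then extend causal regularization to this setting (Theorem 4) and construct an estimator (Theorem 5).

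Three earlier ideas are close to ours. Auxiliary variables identify nonlinear mixtures (Hyvärinen et al., 2019), and Lu et al. (2021) use the target and the environment jointly as such a variable. They assume an exponential-family latent law and no hidden confounding, and they recover the latent variables first. We do none of these. Reconstructing a state from delayed readings of one scalar function is due to Takens (1981), with almost-sure versions by Sauer et al. (1991) and Barański et al. (2020). Non-Gaussianity is a classical source of identification in linear models (Reiersøl, 1950; Comon, 1994; Shimizu et al., 2006).

## 2 Latent structural equation model with shifts

The target takes values in $\mathcal Y=\mathbb R$ or $\mathcal Y=\mathbb N_0$, and $dy$ denotes Lebesgue or counting measure. The covariates take values in a standard Borel space $\mathcal X$. All maps are Borel.

**Definition 1 (Latent structural equation model).** The covariates are $X=g(Z)$, where $g:\mathbb R^d\to\mathcal X$ is injective and

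$$Z=F(Z)+bY+\epsilon_Z+A .$$

Here $F$ contains the effects among the latent variables, $b\in\mathbb R^d$ the effects of the target on its children, and $A$ is a random shift that is independent of the noise. The target follows one of two models.

**(I) Confounded target.** $Y=f(Z)+\epsilon_Y$ and $\epsilon_Z=\kappa\epsilon_Y+\zeta$, where $\kappa\in\mathbb R^d$, $\zeta$ is independent of $\epsilon_Y$, and $\epsilon_Y$ has a positive density $q$ on $\mathbb R$. The map $H(z)=z-F(z)-bf(z)$ is a bijection of $\mathbb R^d$. We put $c=b+\kappa$ and $k(y\mid z)=q(y-f(z))$.

**(II) General target.** $\epsilon_Z=\zeta$, and $H(z)=z-F(z)$ is a bijection of $\mathbb R^d$. There is a set $\mathcal P$ of coordinates such that $b_{\mathcal P}=0$ and $z_{\mathcal P}$ is a function of $H(z)_{\mathcal P}$. Given $(\zeta,A)$, the target has a positive density $k(\cdot\mid Z_{\mathcal P})$ on $\mathcal Y$. We put $c=b$.

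In both cases, $\zeta$ has a positive, bounded and continuous density $\pi_0$.

The conditions on $H$ hold for every acyclic graph, with $\mathcal P$ the non-descendants of the target. They also allow some cycles. The decomposition of $\epsilon_Z$ in (I) holds for jointly Gaussian noise with any non-singular covariance. The model of Kania and Wit (2022), with such noise and an independent shift that spares the target, is the case where $g$ is the identity and $F$ and $f$ are linear. Model (II) includes Poisson regression with an arbitrary mean function.

We regard $f$ and $k$ as functions of $x$. Then $k(y\mid x)$ is the density of the target under the intervention that sets $X=x$, and we call it the *causal mechanism*. It gives valid predictions under every shift: $Y-f(X)$ always has density $q$ in (I), and $Y$ given $Z_{\mathcal P}$ always has density $k$ in (II).

### 2.1 In-sample data setting

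Let $P_A$ be the law of $(X,Y)$ under the shift $A$, and let $p(y\mid x)$ be its conditional density. We observe either $P_0$ and $P_A$, or $P_A$ alone. The shift is unobserved, and $d$, $g$, $F$, $c$ and all noise distributions are unknown. Write $W=\zeta+A$ and let $\pi_A$ be its density.

**Lemma 1 (Factorization).** There are a map $T:\mathcal X\to\mathbb R^d$ and a $\sigma$-finite measure $\nu$ on $\mathcal X$, neither depending on $A$, such that $T(X)-cY=W$ and

$$P_A(dx,dy)=k(y\mid x)\,\pi_A\big(T(x)-cy\big)\,\nu(dx)\,dy. \tag{1}$$

The proof is in Supplement A. Confounding and feedback thus bias the regression in the same way, by multiplying the causal mechanism by $\pi_A(T(x)-cy)$. Our goal is to remove this factor.

### 2.2 Observable functions of the latent noise

**Definition 2 (Probe).** A function $L$ on $\mathcal X\times\mathcal Y$ is a *probe* if $L(x,y)=\rho(T(x)-cy)$ almost everywhere, for some function $\rho$.

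**Lemma 2 (Probes from two datasets and from one).** The likelihood ratio $L_2=dP_A/dP_0$ is a probe. If the causal mechanism is an exponential family, $k(y\mid x)=h(y)\exp\{y\vartheta(x)-B(x)\}$, then so is

$$L_1(x,y)=\frac{p(y\mid x)\,p(y+2\mid x)}{p(y+1\mid x)^2}\cdot\frac{h(y+1)^2}{h(y)\,h(y+2)} .$$

For a Poisson target, the last factor is $(y+2)/(y+1)$. For Gaussian target noise it is a constant and can be dropped, so the noise variance need not be known.

## 3 Identification

Given a probe, define the *delay vectors*

$$\Psi(x,y)=\big(L(x,y+t)\big)_{t\in\mathbb N_0},\qquad \Pi(w)=\big(\rho(w-tc)\big)_{t\in\mathbb N_0}.$$

The first is observable, and $\Psi(X,Y)=\Pi(W)$. For $s\in\mathcal Y$, let $Q_s$ be the law of $\Psi(X,Y+s)$ under $P_A$, and let $D_s=dQ_s/dQ_0$. This density ratio is also observable: it is the odds of the optimal classifier between translated and untranslated delay vectors.

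**Definition 3 (Informative probe).** A probe is *informative* if, for every $s\in\mathcal Y$, the ratio $\pi_A(W+sc)/\pi_A(W)$ is almost surely a function of $\Pi(W)$. It is *separating* if $W$ itself is almost surely a function of $\Pi(W)$.

A separating probe is informative.

**Theorem 1 (Identification formula).** A probe is informative if and only if, for every $s\in\mathcal Y$ and almost every $(x,y)$,

$$\frac{k(y+s\mid x)}{k(y\mid x)}=\frac{p(y+s\mid x)}{p(y\mid x)}\;D_s\big(\Psi(x,y+s)\big). \tag{2}$$

Consequently, two models that generate the same $P_A$, and share an informative probe, have the same causal mechanism.

The proof is in Supplement B. For example, the causal mean of a Poisson target is $D_1(\Psi(x,1))\,p(1\mid x)/p(0\mid x)$. The formula involves no search over graphs or subsets, no smoothness of $g$, and no knowledge of $d$. It remains to determine when the probes are informative.

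### 3.1 Non-Gaussian shifts

We count constants as Gaussian. We call a real random variable *Gaussian-periodic* if its law is a Gaussian density times a periodic measure. Such a law has tails of Gaussian order on both sides, so bounded, one-sided, Laplace and Student variables are not of this kind.

**Theorem 2 (Non-Gaussian shifts identify the causal mechanism).** Let $\mathcal D$ be a non-empty set of coordinates outside which $c$ vanishes. Assume that

- $\zeta_{\mathcal D}\sim\mathcal N(0,\Omega^{-1})$;
- the shifts $A_j$, $j\in\mathcal D$, are independent and non-Gaussian;
- $\zeta_{\mathcal D}$ and $A_{\mathcal D}$ are independent of the remaining coordinates of $\zeta$ and $A$, if there are any.

Then the following hold outside a Lebesgue null set of pairs $(c_{\mathcal D},\Omega)$, which depends only on the law of $A_{\mathcal D}$.

**(a) Two datasets.** The probe $L_2$ is informative.

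**(b) One dataset.** If the causal mechanism is an exponential family and no $A_j$, $j\in\mathcal D$, is Gaussian-periodic, then the probe $L_1$ is informative.

If $\mathcal D=\{1,\dots,d\}$, the probes are separating. For each fixed diagonal $\Omega$, the conclusions hold for almost every $c_{\mathcal D}$.

The proof is in Supplement C. Two cases are of particular interest.

First, take model (I) with jointly Gaussian noise and $\mathcal D=\{1,\dots,d\}$. The noise covariance is a smooth reparametrization of $(\operatorname{Var}\epsilon_Y,c,\Omega)$. Hence, for every shift with independent non-Gaussian coordinates and almost every noise covariance, (2) recovers the causal mechanism. This holds simultaneously for all graphs, all functions $F$ and $f$, and all mixings $g$.

Second, take model (II) with independent noises and shifts, and let $\mathcal D$ be the children of the target. Only the children then need Gaussian noise and non-Gaussian shifts. The other latent variables may be shifted in any way, or not at all.

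In the first case, the competing explanations of the data need not be informative themselves.

**Proposition 1 (Uniqueness among all confounded models).** Assume model (I), that the characteristic function of $\epsilon_Y$ has no real zeros, and that $L_2$ is separating. Then every model of type (I), of any latent dimension, that generates $P_0$ and $P_A$ has the same causal mechanism. If $\epsilon_Y$ is Gaussian and $L_1$ is separating, the same holds for every model of type (I) with Gaussian target noise that generates $P_A$.

Gaussian noise is not essential either. For other noise distributions, an arbitrarily small random perturbation of the shift suffices.

**Proposition 2 (Arbitrary noise).** Let $c\ne0$, let $\pi_0$ have a bounded continuous gradient, and let $\mu_0$ be a law on $\mathbb R^d$ with a positive density. Enumerate the open boxes with rational corners as $B_1,B_2,\dots$. Fix $\delta>0$ and draw $\xi_i$ independently and uniformly from $[0,\delta2^{-i}]$. If the law of $A$ is proportional to $(1+\sum_i\xi_i1_{B_i})\,\mu_0$, then $L_2$ is separating for almost every $\xi$.

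### 3.2 Gaussian shifts

Non-Gaussianity of the shift cannot be dropped from Theorem 2, even if more datasets are available.

**Theorem 3 (Gaussian shifts need many datasets).** Consider model (I) with $F=0$, $b=0$, $f(z)=\beta^Tz$ and centred, jointly Gaussian noise. Suppose that we observe $P_0$ and $K$ further datasets, with shifts $A_e\sim\mathcal N(0,\Lambda_e)$ for positive diagonal matrices $\Lambda_e$. Let $d\ge2K+3$. For almost every value of the parameters, there is a smooth diffeomorphism $\phi$ of $\mathbb R^d$ such that the mixings $g$ and $g\circ\phi$ generate the same $K+1$ distributions, but different causal mechanisms.

The proof is in Supplement D. If $g$ were known to be linear, any one of these shifts would identify the causal effect through the causal Dantzig.

## 4 Causal regularization

The causal mechanism is a conservative predictor when future shifts have bounded strength. We now interpolate between it and the in-sample regression.

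Assume that $\zeta\sim\mathcal N(0,\Omega^{-1})$ and $c\neq0$. Let $m(x)$ and $v(x)$ be the mean and variance of $k(\cdot\mid x)$, assumed finite. Define

$$\tau^2=\frac1{c^T\Omega c},\qquad S(x)=\tau^2c^T\Omega\,T(x),\qquad a(\tilde A)=\tau^2c^T\Omega\tilde A .$$

By (1), the conditional density under $P_0$, divided by $k(y\mid x)$, is proportional in $y$ to $\exp\{-(y-S(x))^2/2\tau^2\}$. Thus $S$ and $\tau^2$ are identified as soon as $k$ is. So is the strength of the observed shift,

$$\Delta=\mathbb E[a(A)^2]=\mathbb E_{P_A}[(S(X)-Y)^2]-\tau^2,$$

which we assume to be finite.

**Definition 4 (Causal regularizer).** For $\lambda\ge0$, let $\eta_\lambda=\tau^2+\frac{1+\lambda}2\Delta$ and

$$f_\lambda(x)=m(x)+\frac{v(x)}{v(x)+\eta_\lambda}\big(S(x)-m(x)\big).$$

Let $\mathcal C_\lambda$ be the set of shifts $\tilde A$, independent of the noise, such that $\mathbb E[a(\tilde A)^2\mid v(X)]\le\frac{1+\lambda}2\Delta$ in the environment that they generate.

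In model (I), $v$ is a constant $\sigma^2$. The set $\mathcal C_\lambda$ then contains every independent shift with $\mathbb E[\tilde A\tilde A^T]\preceq\frac{1+\lambda}2\mathbb E[AA^T]$, which is the constraint used by Kania and Wit (2022). As in their work, write $R_{\tilde A}$ for the mean squared error under $\tilde A$, $R_+=R_A+R_0$ and $R_\Delta=R_A-R_0$.

**Theorem 4 (Worst risk decomposition).**

**(a)** In both models, under every $\tilde A\in\mathcal C_\lambda$, the Pearson risk of $f_\lambda$ is smaller than that of the causal predictor:

$$\mathbb E\left[\frac{(Y-f_\lambda(X))^2}{v(X)}\right]\le\mathbb E\left[\frac{\eta_\lambda}{v(X)+\eta_\lambda}\right]<1=\mathbb E\left[\frac{(Y-m(X))^2}{v(X)}\right].$$

**(b)** In model (I),

$$\sup_{\tilde A\in\mathcal C_\lambda}R_{\tilde A}(f_\lambda)=\frac12R_+(f_\lambda)+\frac\lambda2R_\Delta(f_\lambda)=\frac{\sigma^2\eta_\lambda}{\sigma^2+\eta_\lambda}.$$

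If $\epsilon_Y$ is Gaussian, no measurable predictor has a smaller worst risk over $\mathcal C_\lambda$.

The proof is in Supplement E. Part (b) carries the decomposition of Kania and Wit (2022) over to nonlinear mechanisms and entangled covariates. With $v=m$, part (a) is a finite-strength guarantee for Poisson targets, in which the risk is normalized by the causal mean.

## 5 The plug-in estimator

For smooth models with Gaussian target noise, identification has a local form that needs only the shifted dataset. Assume model (I) with $\epsilon_Y\sim\mathcal N(0,\sigma^2)$. Let $\mathcal X\subset\mathbb R^d$ be open, let $u=H\circ g^{-1}:\mathcal X\to\mathbb R^d$ be a $C^3$ diffeomorphism, and let $f$ and $\pi_A$ be $C^2$. With $p(x,y)$ the density of $P_A$, define

$$\mathsf s(x,y)=\begin{bmatrix}\nabla_x\log p\\ \partial_y\log p\\ 1\end{bmatrix},\qquad G(x)=\int_0^1\mathsf s\,\mathsf s^T\,dy,\qquad \theta(x)=-G(x)^{-1}\int_0^1y\,\mathsf s\,dy .$$

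Thus $\theta(x)\in\mathbb R^{d+2}$ is the least squares coefficient of $-y$ on the score, at fixed $x$.

**Theorem 5 (Local formula and concentration).**

**(a)** Wherever $G(x)$ is invertible,

$$f(x)=\sum_{j=1}^d\frac{\partial\theta_j}{\partial x_j}(x)-\theta_{d+2}(x). \tag{3}$$

**(b)** Under the assumptions of Theorem 2 with $\mathcal D=\{1,\dots,d\}$, for almost every $(c,\Omega)$, the matrix $G(x)$ is invertible at almost every $x$.

**(c)** Let $G$ be invertible on a compact set $\mathcal K$, and let $p$ be Hölder smooth of order $s>2$ near $\mathcal K\times[0,1]$. From $n$ independent observations, estimate $p$ with a smooth, compactly supported kernel of order greater than $s$ and bandwidth $(\log n/n)^{1/(2s+d+1)}$. The plug-in version $\hat f$ of (3) satisfies

$$\sup_{x\in\mathcal K}|\hat f(x)-f(x)|=O_P\Big((\log n/n)^{(s-2)/(2s+d+1)}\Big).$$

The proof is in Supplement F. Invertibility of $G(x)$ plays the role that invertibility of the difference of Gram matrices plays for the causal Dantzig. It is a property of the observed distribution.

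## 6 Conclusion

We showed that a continuous or count target can replace the many environments that nonlinear mixing appears to demand. Under non-Gaussian shifts, two datasets identify the causal mechanism in every dimension, and often one does. The finite-strength guarantees of causal regularization then extend to entangled covariates and to Poisson targets.

The results have limits. The target must enter its children linearly, and confounding must have the form in Definition 1. Binary targets offer too few delays and are not covered. We identify the causal mechanism but not the latent variables. For this reason, minimaxity is proved over $\mathcal C_\lambda$ and not over the smaller set defined by a matrix inequality. Finally, the rate in Theorem 5 deteriorates with the dimension, and we do not claim that it is optimal. Estimators based on (2) that adapt to structure in the mixing remain to be studied.

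---

# SUPPLEMENTARY MATERIAL

We use four standard facts.

1. A real-analytic function on a connected open set vanishes either identically or on a null set.
2. An injective Borel map on a Borel subset of a Polish space has a Borel inverse (Kechris, 1995, Corollary 15.2).
3. An entire function of order at most two without zeros is the exponential of a polynomial of degree at most two (Hadamard).
4. If an integrable function on $\mathbb R$ has a Fourier transform without zeros, then the only bounded function whose convolution with it vanishes is zero (Wiener).

## A Factorization and probes

*Proof of Lemma 1.* Let $U=H(Z)$ and $u(x)=H(g^{-1}(x))$. Let $\nu$ be the image of Lebesgue measure under $g\circ H^{-1}$. The density $\pi_A(w)=\mathbb E[\pi_0(w-A)]$ is positive, bounded and continuous.

In model (I), substituting the equation of $Y$ into that of $Z$ gives $U=W+c\epsilon_Y$. Hence $(U,\epsilon_Y)$ has density $\pi_A(u-ce)q(e)$. For fixed $u$, the change of variables $y=f+e$ is a translation. This gives (1) with $T=u+cf$.

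In model (II), $U=W+cY$ and $c_{\mathcal P}=0$. Hence $Z_{\mathcal P}=\varphi(U_{\mathcal P})=\varphi(W_{\mathcal P})$ for some map $\varphi$. The pair $(W,Y)$ has density $\pi_A(w)k(y\mid\varphi(w_{\mathcal P}))$, so $(U,Y)$ has density $\pi_A(u-cy)k(y\mid\varphi(u_{\mathcal P}))$. This gives (1) with $T=u$. ∎

All the laws $P_A$ have the same null sets as $\nu\otimes dy$. The preimage of a null set under $(x,y)\mapsto(x,y+s)$ is null. Hence $\Psi(X,Y+s)$ does not depend on the version of $L$, up to a null set.

*Proof of Lemma 2.* By (1), $L_2$ is a probe with $\rho=\pi_A/\pi_0$. For an exponential family,

$$\frac{k(y\mid x)\,k(y+2\mid x)}{k(y+1\mid x)^2}=\frac{h(y)\,h(y+2)}{h(y+1)^2}.$$

So (1) shows that $L_1$ is a probe with $\rho(w)=\pi_A(w)\pi_A(w-2c)/\pi_A(w-c)^2$. ∎

## B The identification formula

*Proof of Theorem 1.* Fix $s\in\mathcal Y$ and put $r_s(w)=\pi_A(w+sc)/\pi_A(w)$. We have $\Psi(X,Y+s)=\Pi(W-sc)$, and $W-sc$ has density $r_s\pi_A$. Therefore $Q_s$ and $Q_0$ are equivalent, and

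$$D_s(\Pi(W))=\mathbb E[r_s(W)\mid\Pi(W)]. \tag{4}$$

With $w=T(x)-c(y+s)$, equation (1) gives

$$\frac{k(y+s\mid x)}{k(y\mid x)}=\frac{p(y+s\mid x)}{p(y\mid x)}\,r_s(w),\qquad\Psi(x,y+s)=\Pi(w).$$

Under $P_A$, this $w$ has a positive density. Thus (2) holds if and only if $D_s\circ\Pi=r_s$ Lebesgue almost everywhere. By (4), this happens if and only if $r_s(W)$ is a function of $\Pi(W)$.

The right side of (2) depends only on $P_A$ and $L$. If $k$ and $k'$ both satisfy (2), then $k/k'$ is almost everywhere invariant under each translation of $y$. By Fubini's theorem it is constant in $y$ for almost every $x$. Both are probability densities, so $k=k'$. ∎

*Proof of Proposition 1.* Mark the competing model with primes. The same function $L$ is a probe in both models. Hence $\Psi(X,Y)$ is a function of $W'$, and is independent of $\epsilon_Y'=Y-f'(X)$. The probe is separating in the first model, so $W$ is independent of $\epsilon_Y'$.

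Write $\epsilon'_Y=\epsilon_Y+\delta(W+c\epsilon_Y)$, where $\delta=(f-f')\circ g\circ H^{-1}$. Fix $\omega\in\mathbb R$ and put $z_\omega=\mathbb E[e^{i\omega\epsilon_Y'}]/\mathbb E[e^{i\omega\epsilon_Y}]$. Independence gives, for almost every $w$,

$$\int e^{i\omega e}q(e)\,\big\{e^{i\omega\delta(w+ce)}-z_\omega\big\}\,de=0 .$$

If $c=0$, then $e^{i\omega\delta}=z_\omega$ almost everywhere. If $c\ne0$, the same follows from Wiener's theorem on almost every line parallel to $c$, because the Fourier transform of $e^{i\omega e}q(e)$ has no zeros.

Thus the characteristic function of $\delta(W+c\epsilon_Y)$ has modulus one everywhere, and $\delta$ is almost everywhere constant. It follows that $q'(y-f'(x))=q(y-f(x))$. ∎

*Proof of Proposition 2.* Up to a positive constant, $\rho$ equals $\rho^\xi=\rho_0+\sum_i\xi_i\rho_i$, where

$$\rho_i(w)=\frac1{\pi_0(w)}\int_{B_i}\pi_0(w-a)\,\mu_0(da),\qquad B_0=\mathbb R^d .$$

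The series converges locally in $C^1$. Fix $w$. For $w'\ne w$, define

$$V_i(w')=\big(\rho_i(w-tc)-\rho_i(w'-tc)\big)_{t=0}^d\in\mathbb R^{d+1}.$$

We claim that the vectors $V_i(w')$, $i\ge1$, span $\mathbb R^{d+1}$. Otherwise some $(l_0,\dots,l_d)\ne0$ is orthogonal to all of them. Consider the finitely supported signed measure

$$\varrho=\Big(\sum_tl_t\delta_{-tc}\Big)*(\delta_w-\delta_{w'}).$$

It is non-zero, since its Fourier transform is a product of two non-zero analytic functions. The continuous function $a\mapsto\int\pi_0(z-a)\pi_0(z)^{-1}\varrho(dz)$ has $\mu_0$-integral zero over every $B_i$, so it vanishes. The Fourier transform of $\pi_0$ is non-zero near the origin. Hence the Fourier transform of $\varrho/\pi_0$ vanishes near the origin, and by analyticity everywhere. This contradiction proves the claim.

We can therefore cover $\mathbb R^d\setminus\{w\}$ by countably many open sets, on each of which a fixed set $I$ of $d+1$ indices gives a basis $(V_i(w'))_{i\in I}$. On such a set, condition on $(\xi_i)_{i\notin I}$. The equation $V_0(w')+\sum_i\xi_iV_i(w')=0$ then determines $\xi_I$ as a $C^1$ function of $w'\in\mathbb R^d$. The range of this function is null in $\mathbb R^{d+1}$. So, almost surely, no $w'\neq w$ has the same first $d+1$ delays as $w$.

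The set of pairs $(\xi,w)$ for which such a $w'$ exists is the projection of a $\sigma$-compact set, hence Borel. By Fubini's theorem, for almost every $\xi$ the map $\Pi$ is injective on a Borel set of full measure. Fact 2 completes the proof. ∎

## C Non-Gaussian shifts

Let $r=|\mathcal D|$. Until the proof of Theorem 2, the symbols $w$ and $c$ denote vectors in $\mathbb R^r$. Let $\mu=\bigotimes_j\mu_j$ be the law of $A_{\mathcal D}$. The log-likelihood ratio of $\zeta_{\mathcal D}+A_{\mathcal D}$ against $\zeta_{\mathcal D}$ is

$$\ell(w)=\log\int\exp\big(a^T\Omega w-\tfrac12a^T\Omega a\big)\,\mu(da).$$

The integrand is bounded in $a$, locally uniformly in complex $(w,\Omega)$ with $\operatorname{Re}\Omega\succ0$. So $\ell$ is jointly real-analytic in $w$ and $\Omega\succ0$. The Hessian of $\ell$ is $\Omega\Sigma_w\Omega$, where $\Sigma_w$ is the covariance of a law equivalent to $\mu$. No $\mu_j$ is a point mass, so $\mu$ is not supported on a hyperplane, and $\ell$ is strictly convex.

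Put $N=2r+3$ and $\gamma_t=\nabla\ell(w-tc)$. Let $M(w,c,\Omega)$ be the $N\times N$ matrix with rows

$$\big(1,\ t,\ t^2,\ \gamma_t^T,\ t\gamma_t^T\big),\qquad t=0,\dots,N-1 .$$

**Lemma 3 (Rank).** For every diagonal $\Omega$, and for almost every $\Omega$, the function $\det M(\cdot,\cdot,\Omega)$ is not identically zero.

*Proof.* By joint analyticity, it suffices to treat $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_r)$. Then $\ell(w)=\sum_j\log E_j(w_j)$, where

$$E_j(z)=\int\exp\{\omega_j(az-a^2/2)\}\,\mu_j(da).$$

The function $E_j$ is entire and positive on $\mathbb R$, and $|E_j(z)|\le\exp(\omega_j|z|^2/2)$. Suppose that it had no zeros. By Hadamard's theorem, the density of $\zeta_j+A_j$, which is $E_j$ times a Gaussian density, would be Gaussian. Dividing characteristic functions would show that $A_j$ is Gaussian. Thus the zero set $\mathcal Z_j$ of $E_j$ is non-empty, countable and disjoint from $\mathbb R$.

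Choose $w\in\mathbb R^r$ such that the sets $w_j-\mathcal Z_j$ are pairwise disjoint. This excludes only countably many hyperplanes. The meromorphic function $\psi_j(t)=(E_j'/E_j)(w_j-t)$ has poles exactly at $w_j-\mathcal Z_j$. Suppose that, for real coefficients and all real $t$,

$$l_0+l_1t+l_2t^2+\sum_j(\alpha_j+\beta_jt)\,\psi_j(t)=0 .$$

The identity extends to complex $t$. At a pole $t^*$ of $\psi_j$ all other terms are finite, so $\alpha_j+\beta_jt^*=0$. Since $t^*$ is not real, $\alpha_j=\beta_j=0$. Then $l_0=l_1=l_2=0$ as well.

The $N$ analytic functions $1,t,t^2,\psi_j,t\psi_j$ are therefore linearly independent, and their Wronskian is non-zero at some real $t_0$. Evaluate them at the points $t_0+\varepsilon t$, $t=0,\dots,N-1$. Taking forward differences of the rows shows that the resulting determinant, divided by $\varepsilon^{N(N-1)/2}$, tends to the Wronskian as $\varepsilon\to0$. So this matrix is invertible for small $\varepsilon>0$. It has the same column space as $M(w-t_0\mathbf 1,\varepsilon\mathbf 1,\Omega)$, where $\mathbf 1$ is the vector of ones. ∎

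**Lemma 4 (Points with matching delays).** Fix $\Omega$ such that $\det M(\cdot,\cdot,\Omega)\not\equiv0$. There are a null set $\mathcal E\subset\mathbb R^{2r}$ and a countable set $\mathcal V\subset\mathbb R^r$ with the following properties.

1. For each $v\in\mathcal V$, the function $\ell(\cdot+v)-\ell$ is affine.
2. If $(w,c)\notin\mathcal E$ and the sequence
$$\ell(w-tc)-\ell(w'-tc),\qquad t=0,\dots,N-1, \tag{5}$$
is affine in $t$, then $w-w'\in\mathcal V$.

*Proof.* Put the null set $\{\det M=0\}$ into $\mathcal E$. Let $\Phi(w,w',c)\in\mathbb R^{N-2}$ be the vector of second differences of (5), so that (5) is affine exactly when $\Phi=0$. Where $\det M(w,c)\ne0$, no non-trivial linear combination of the coordinates of $\gamma_t$ is affine in $t$. There, $\partial\Phi/\partial w$ has rank $r$.

Near a zero of $\Phi$ with $\det M(w,c)\neq0$, apply the analytic implicit function theorem to $r$ suitable components of $\Phi$. In a neighbourhood of that zero, all zeros of $\Phi$ lie on a graph $w=\varsigma(w',c)$. Here $\varsigma$ is analytic on a ball $O\subset\mathbb R^{2r}$, and we may assume that $\det M(\varsigma,c)\ne0$ on $O$. Countably many such neighbourhoods cover all these zeros. For each of them, consider the analytic map $\Phi(\varsigma(w',c),w',c)$ on $O$.

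If it is not identically zero, its zero set is null. So is the image of that set under the smooth map $(w',c)\mapsto(\varsigma(w',c),c)$. We put this image into $\mathcal E$.

If it is identically zero, differentiate (5) along the graph with respect to $w'$ and to $c$. Write $\gamma_t=\nabla\ell(\varsigma-tc)$ and $\gamma'_t=\nabla\ell(w'-tc)$, and let $\varsigma_{w'}$ and $\varsigma_c$ be the Jacobians of $\varsigma$. Both sequences

$$\varsigma_{w'}^T\gamma_t-\gamma'_t\qquad\text{and}\qquad\varsigma_c^T\gamma_t-t(\gamma_t-\gamma_t')$$

are affine in $t$. Eliminating $\gamma'_t$ shows that

$$\varsigma_c^T\gamma_t+t\,(\varsigma_{w'}^T-\mathrm{Id})\,\gamma_t$$

is a polynomial in $t$ of degree at most two. Since $M(\varsigma,c)$ is invertible, $\varsigma_c=0$ and $\varsigma_{w'}=\mathrm{Id}$ throughout $O$. Hence $\varsigma(w',c)=w'+v$ for a constant $v$, which we put into $\mathcal V$.

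The function $\psi=\ell(\cdot+v)-\ell$ satisfies $\psi(w')-2\psi(w'-c)+\psi(w'-2c)=0$ on $O$, and by analyticity for all $(w',c)$. A continuous function with this property is affine. ∎

*Proof of Theorem 2.* Fix $\Omega$ as in Lemma 4. For $v\in\mathcal V\setminus\{0\}$, write

$$\ell(w+v)-\ell(w)=\theta_v^Tw+\text{const}. \tag{6}$$

We have $\theta_v=\nabla\ell(v)-\nabla\ell(0)\ne0$ by strict convexity.

*Step 1: two datasets.* Suppose that $(w,c)\notin\mathcal E$ and that (5) is constant in $t$ for some $w'\neq w$. Then $v=w-w'$ lies in $\mathcal V\setminus\{0\}$, and (6) gives $\theta_v^Tc=0$. This confines $c$ to countably many hyperplanes. Thus, for almost every $(w,c)$, the sequence (5) is constant only if $w'=w$.

*Step 2: one dataset.* Assume that no $A_j$ is Gaussian-periodic. We show that $\mathcal V\subset\{0\}$.

Suppose that (6) holds, and put $z=\Omega^{-1}\theta_v\ne0$ and $\tilde\mu(da)=e^{-a^T\Omega a/2}\mu(da)$. By uniqueness of Laplace transforms, the translate of $\tilde\mu$ by $z$ is proportional to $e^{a^T\Omega v}\tilde\mu(da)$. Hence the translate of $\mu$ by $z$ is proportional to $e^{a^T\xi}\mu(da)$, where $\xi=\Omega(v-z)$. Both are product measures. So, for a coordinate $j$ with $z_j\ne0$, the translate of $\mu_j$ by $z_j$ equals $Ce^{\xi_ja}\mu_j(da)$ for some $C>0$.

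Put $\alpha=\xi_j/(2z_j)$ and choose $\beta$ such that $C\exp(\alpha z_j^2+\beta z_j)=1$. Then the measure $e^{\alpha a^2-\beta a}\mu_j(da)$ is invariant under translation by $z_j$. Since $\mu_j$ is finite, $\alpha>0$. So $A_j$ is Gaussian-periodic, a contradiction. Thus, for almost every $(w,c)$, the sequence (5) is affine only if $w'=w$.

*Step 3: fixing the parameters.* In either case, call $(w,c,\Omega)$ bad if (5) is constant, respectively affine, for some $w'\neq w$. The bad triples form the projection of a $\sigma$-compact set, which is Borel. By Lemma 3 and the two steps above, its $\Omega$-section is null for every diagonal $\Omega$ and for almost every $\Omega$. By Fubini's theorem, the bad $w$ form a null set for almost every $(c,\Omega)$, and for almost every $c$ when $\Omega$ is diagonal.

Fix such parameters. The first differences, respectively the second differences, of $(\ell(w-tc))_t$ are injective functions of $w$ on a Borel set of full measure. By Fact 2, $W_{\mathcal D}$ is almost surely a function of them.

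*Step 4: the probes.* Return to vectors in $\mathbb R^d$. The densities $\pi_0$ and $\pi_A$ factorize over $\mathcal D$ and its complement, and $c$ vanishes on the complement. For $L_2$,

$$\log\Pi(w)_t=\ell(w_{\mathcal D}-tc_{\mathcal D})+(\text{a term free of }t),$$

so $\Pi(w)$ determines the first differences. For $L_1$, the Gaussian log-density has constant second differences along $c_{\mathcal D}$. So $\log\Pi(w)_t$ is a constant plus the second difference of $\ell(w_{\mathcal D}-tc_{\mathcal D})$.

In both cases, $W_{\mathcal D}$ is almost surely a function of $\Pi(W)$. The ratio $\pi_A(w+sc)/\pi_A(w)$ depends only on $w_{\mathcal D}$, so the probe is informative. If $\mathcal D=\{1,\dots,d\}$, it is separating. ∎

## D Gaussian shifts

*Proof of Theorem 3.* Let $\sigma^2=\operatorname{Var}\epsilon_Y$, and let $\Sigma_e=\Sigma_0+\Lambda_e$ be the covariance of $Z$ in dataset $e$, with $\Lambda_0=0$. In that dataset, $Y$ given $Z=z$ is Gaussian with constant variance and mean $\beta_e^Tz$, where $\beta_e=\beta+\sigma^2\Sigma_e^{-1}c$. The density of $(Z,Y)$ with respect to $\mathcal N(0,\Sigma_0)\otimes dy$ therefore depends on $z$ only through the $2K+1$ functions

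$$\beta_e^Tz\quad(0\le e\le K),\qquad z^T(\Sigma_0^{-1}-\Sigma_e^{-1})z\quad(1\le e\le K). \tag{7}$$

Let $z^*$ be the indicator vector of the coordinates $K+2,\dots,2K+1$. We claim that, for almost all parameters, $\beta$ and the gradients of (7) at $z^*$ are linearly independent. Their Gram determinant is rational in the parameters, so one example suffices.

Take $\Sigma_0=\mathrm{Id}$ and $\Lambda_e=e\operatorname{diag}(1,\dots,d)$. Let $\beta$ be the $(2K+2)$-th basis vector, and let $\sigma^2=1$. Let $c$ be a small positive multiple of the indicator of the first $K+1$ coordinates, so that $\operatorname{Cov}\zeta=\mathrm{Id}-cc^T\succ0$. The vectors $\Sigma_e^{-1}c$, the vectors $(\Sigma_0^{-1}-\Sigma_e^{-1})z^*$, and $\beta$ live on three disjoint blocks of coordinates. Up to row and column scalings, the first two families form square Cauchy matrices with entries $1/(e+1/j)$, which are invertible. This proves the claim.

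Since $d\ge2K+3$, there are local coordinates $(u_1,\dots,u_d)$ near $z^*$ in which $u_1=\beta^Tz$ and $u_3,\dots,u_{2K+3}$ are the functions (7). Let $\varphi$ be the density of $\mathcal N(0,\Sigma_0)$ in these coordinates, and let $\chi\neq0$ be a smooth function with compact support in the chart. The vector field

$$\varphi^{-1}\big(\partial_2\chi\;\partial_1-\partial_1\chi\;\partial_2\big)$$

preserves $\mathcal N(0,\Sigma_0)$ and the functions (7). Let $\phi$ be its flow for a short time. Then $(\phi(Z),Y)$ and $(Z,Y)$ have the same law in every dataset, so $g$ and $g\circ\phi$ generate the same distributions. The two causal functions are $\beta^Tg^{-1}(x)$ and $\beta^T\phi^{-1}(g^{-1}(x))$. They differ on a set of positive probability, because $\partial_2\chi\not\equiv0$. ∎

## E Worst risk decomposition

*Proof of Theorem 4.* Fix a shift $\tilde A$ and write $a=a(\tilde A)$, $\eta=\eta_\lambda$ and $\zeta_c=\tau^2c^T\Omega\zeta$. Then $\zeta_c\sim\mathcal N(0,\tau^2)$ and $\operatorname{Cov}(\zeta,\zeta_c)=\tau^2c$. By Lemma 1, $S(X)=Y+\zeta_c+a$. With $\alpha=v/(v+\eta)$,

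$$Y-f_\lambda(X)=(1-\alpha)(Y-m(X))-\alpha(\zeta_c+a).$$

In both models, $v(X)$ is a function of $(\zeta,\tilde A)$. Given $(\zeta,\tilde A)$, the variable $Y-m(X)$ has mean zero and variance $v(X)$.

Moreover, $\zeta_c$ is independent of $(v(X),a)$. In (I), this holds because $v$ is constant. In (II), $v(X)$ is a function of $\zeta_{\mathcal P}+\tilde A_{\mathcal P}$, and $\operatorname{Cov}(\zeta_{\mathcal P},\zeta_c)=\tau^2c_{\mathcal P}=0$. Hence

$$\mathbb E\left[\frac{(Y-f_\lambda(X))^2}{v(X)}\right]=\mathbb E\left[\frac{\eta^2+v(X)(\tau^2+a^2)}{(v(X)+\eta)^2}\right]. \tag{8}$$

For $\tilde A\in\mathcal C_\lambda$, we have $\tau^2+\mathbb E[a^2\mid v(X)]\le\eta$. This proves (a).

In model (I), equation (8) reads

$$R_{\tilde A}(f_\lambda)=(1-\alpha)^2\sigma^2+\alpha^2(\tau^2+\mathbb E[a^2]).$$

Thus $R_\Delta(f_\lambda)=\alpha^2\Delta$. The supremum over $\mathcal C_\lambda$ is attained when $\mathbb E[a^2]=\frac{1+\lambda}2\Delta$. It equals

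$$R_0+\frac{1+\lambda}2R_\Delta=\frac12R_++\frac\lambda2R_\Delta=\frac{\sigma^2\eta}{\sigma^2+\eta}.$$

For the last claim, let $\epsilon_Y$ be Gaussian. Take $\tilde A=c\,a$ with $a\sim\mathcal N(0,\frac{1+\lambda}2\Delta)$, which belongs to $\mathcal C_\lambda$. Then

$$H(Z)=(\zeta-c\zeta_c)+c(\epsilon_Y+\zeta_c+a).$$

The first term is orthogonal to $\Omega c$ and independent of $(\epsilon_Y,\zeta_c,a)$. So $X$ is in one-to-one correspondence with the pair formed by this term and $\epsilon_Y+\zeta_c+a=S(X)-f(X)$. Gaussian conditioning gives $\mathbb E[Y\mid X]=f_\lambda(X)$. In this environment, no predictor has risk below $\sigma^2\eta/(\sigma^2+\eta)$. ∎

## F The plug-in estimator

*Proof of Theorem 5.* Let $J=|\det Du|$. By Lemma 1,

$$p(x,y)=q(y-f(x))\,\pi_A(T(x)-cy)\,J(x),\qquad T=u+cf .$$

For any $(\alpha,\alpha_0,\alpha_1)\in\mathbb R^{d+2}$,

$$(\alpha^T,\alpha_0,\alpha_1)\,\mathsf s=(DT\alpha-\alpha_0c)^T\nabla\log\pi_A(T-cy)-\frac{\alpha_0-\alpha^T\nabla f}{\sigma^2}(y-f)+\alpha^T\nabla\log J+\alpha_1 . \tag{9}$$

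(a) Take $\alpha(x)=\sigma^2(Du)^{-1}c$, $\alpha_0=\sigma^2+\alpha^T\nabla f$ and $\alpha_1=\operatorname{div}\alpha-f$. Then $DT\alpha=\alpha_0c$. The field $\alpha$ is the pullback under $u$ of a constant field, so it preserves the measure $J\,dx$. This means that $\alpha^T\nabla\log J=-\operatorname{div}\alpha$. Thus (9) equals $-y$ for all $y$. On the open set where $G$ is invertible, it follows that $\theta=(\alpha,\alpha_0,\alpha_1)$, which gives (3).

(b) By Lemma 3, for almost every $(c,\Omega)$ we have $\det M(w,c,\Omega)\ne0$ for almost every $w$. Since $T(X)-cY$ has a density, for almost every $x$ there is a $y_0$ with $\det M(T(x)-cy_0,c,\Omega)\neq0$.

Fix such an $x$, and let $(\alpha,\alpha_0,\alpha_1)$ be in the kernel of $G(x)$. Then (9) vanishes for $y\in[0,1]$, and by analyticity for all $y$. We have $\nabla\log\pi_A(w)=\nabla\ell(w)-\Omega w$. Evaluating (9) at $y=y_0+t$, $t=0,\dots,N-1$, and using that $M$ is invertible, gives $DT\alpha=\alpha_0c$. The coefficient of $y$ in (9) then gives $\alpha_0=\alpha^T\nabla f$. Together these yield $Du\,\alpha=0$. Hence $\alpha=0$, $\alpha_0=0$ and $\alpha_1=0$.

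(c) We use the standard uniform bound for kernel density estimators (Giné and Guillou, 2002; Hansen, 2008). For the stated kernel and bandwidth $h_n$, the error in each derivative of order $j\le2$ is, uniformly on $\mathcal K\times[0,1]$,

$$O_P\Big(h_n^{s-j}+\sqrt{\log n\big/\big(nh_n^{d+1+2j}\big)}\Big)=O_P(h_n^{s-2}).$$

On this compact set, $p$ is bounded away from zero and $G^{-1}$ is bounded. The right side of (3) is built from the derivatives of $p$ of order at most two by products, division by $p$, integration over $[0,1]$ and inversion of $G$. It is therefore Lipschitz from a $C^2$ neighbourhood of $p$ to the supremum norm on $\mathcal K$, which proves the claim. ∎
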